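# A short elementary proof of the Dobrick–Glück convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrick and Glück proved that a contraction semigroup on a real AM-space, or on a real $L^p$-space with $p\neq2$, converges in operator norm as soon as it contains a quasi-compact operator. No regularity in time is assumed. We give a self-contained proof with three short steps: a pigeonhole argument, a matrix computation, and an observation about equilateral triangles. It needs no infinite-dimensional spectral theory and no structure theory of compact semigroups, compact groups or contractive projections.

## 1. Introduction

All Banach spaces are real, and operators converge in operator norm. A *contraction semigroup* on $E$ is a family $(T_s)_{s\ge0}$ of linear operators with $T_0=I$, $T_{s+t}=T_sT_t$ and $\|T_s\|\le1$. Neither continuity nor measurability in $s$ is assumed. An operator $T$ is *quasi-compact* if $\|T^n-K\|<1$ for some $n\ge1$ and some compact operator $K$. An *AM-space* is a Banach lattice in which $\|a\vee b\|=\max(\|a\|,\|b\|)$ for all $a,b\ge0$.

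**Theorem A** (Dobrick–Glück [2, Theorem 1.1]). *Let $E$ be an AM-space, or an $L^p$-space over an arbitrary measure space with $p\in[1,\infty]\setminus\{2\}$. For a contraction semigroup $(T_s)_{s\geq 0}$ on $E$, the following are equivalent.*

1. *$T_s$ converges to a finite-rank projection as $s\to\infty$.*
2. *$T_{s_0}$ is quasi-compact for some $s_0\ge0$.*

### Previous work

Lyubich [8] connected the peripheral spectrum of finite-dimensional and compact contractions with the existence of contractively complemented Euclidean planes. Glück [4] called spaces without such planes *projectively non-Hilbert* and proved convergence theorems for $C_0$-semigroups on them. The use of divisibility of the time parameter in place of continuity comes from Gerlach and Glück [3].

The only proof of Theorem A that I know of is the original one. It has four parts.

- The spectral theory of quasi-compact operators, universal nets, and Jacobs–de Leeuw–Glicksberg theory reduce the problem to a compact group, the "semigroup at infinity" [2, Section 2].
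- A divisible compact operator group whose spectra consist of roots of unity is shown to be trivial [2, Theorem 3.1]. This uses Mycielski's results on compact groups, Gelfand theory, and Gelfand's $T=I$ theorem.
- The roots-of-unity property on projectively non-Hilbert spaces is imported from [4, Theorem 3.11].
- The fact that the spaces in Theorem A are projectively non-Hilbert is imported from [4, Section 3] and [5, Example 1.2.7]. For $L^p$ with $p<\infty$ it follows from the classification of ranges of contractive projections [1, 10].

The later paper [6] develops the spectral theory of semigroup representations further, and refers to [2] for such convergence criteria.

### What is new

The contribution is a proof of Theorem A, at full strength, that uses none of these results. We show that the semigroup acts asymptotically by isometries of a finite-dimensional space whose isometry group is *finite*. If that group has order $N$, the identity $T_s=(T_{s/N})^N$ forces the action to be trivial.

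The first part above is replaced by counting the self-maps of a finite set (Lemma 1), and the second by Lagrange's theorem. The two imported parts are replaced by direct arguments (Lemmas 2 and 3). Beyond basic facts about compactness and lattice operations, we use only the Jordan form and exponential of a matrix, the finite-dimensional Hahn–Banach theorem, and $L^p$-duality with the equality case of Hölder's inequality.

I claim no novelty for the statements of the lemmas. Lemma 1 follows from the Yosida–Kakutani theorem [12], and its proof here is a variant of the argument behind Vala's theorem [11] that $X\mapsto KXK$ is compact when $K$ is. Lemma 2 is essentially due to Lyubich [8]; see also [7]. Its first step is von Neumann's construction of a generator [9]. Lemma 3 restates the known geometric fact above. Its proof applies two classical devices to equilateral triangles: the lattice formula for a Chebyshev centre, and the duality map of $L^p$, which Ando [1] used to study contractive projections.

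## 2. Three lemmas

**Lemma 1.** *Let $T$ be a quasi-compact contraction on a Banach space. Then there are integers $n_k\to\infty$ such that $T^{n_k}$ converges to a finite-rank projection.*

*Proof.* Replacing $T$ by a power, assume that $T=K+R$ with $K$ compact and $\|R\|<1$. Then $T^n-R^n$ is compact for every $n$, and $R^n\to0$.

We first show that $\{T^n:n\ge0\}$ is totally bounded. Let $B$ be the closed unit ball and let $\varepsilon>0$. Choose $N$ with $\|R^N\|<\varepsilon/3$. Since $(T^N-R^N)B$ is totally bounded, $T^NB$ has a finite $\varepsilon$-net $Y\subseteq T^NB\subseteq B$. For each $n\ge0$ we can therefore choose a map $f_n\colon Y\to Y$ with
$$\|T^{N+n}y-f_n(y)\|\le\varepsilon\qquad(y\in Y).$$
Given $b\in B$, pick $y\in Y$ with $\|T^Nb-y\|\le\varepsilon$. Then $\|T^{2N+n}b-f_n(y)\|\le2\varepsilon$ for all $n$. Hence
$$f_n=f_m\quad\Longrightarrow\quad\|T^{2N+n}-T^{2N+m}\|\le4\varepsilon .$$
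There are only finitely many maps $Y\to Y$, so total boundedness follows.

Now choose integers $m_k\ge1$ with $m_{k+1}\ge2m_k$ such that $T^{m_k}$ converges, say to $C$. Along a subsequence of the indices $k$, the powers $T^{m_{k+1}-2m_k}$ converge to some $D$. The operators $C$ and $D$ commute, and $C=DC^2$. Thus $P=DC$ satisfies $P^2=P$.

Along the same subsequence, with $n_k=m_{k+1}-m_k\to\infty$,
$$P=\lim T^{n_k}=\lim\,(T^{n_k}-R^{n_k}).$$
So $P$ is a compact projection, and therefore has finite rank. ∎

A *pair of dual circles* in a normed space $E$ consists of families
$$x_t=(\cos t)\,x+(\sin t)\,y\in E,\qquad \varphi_t=(\cos t)\,\varphi+(\sin t)\,\psi\in E'$$
such that
$$\|x_t\|=\|\varphi_t\|=\varphi_t(x_t)=1\qquad\text{for all }t\in\mathbb R .$$

**Lemma 2.** *If the group $G$ of linear isometries of a finite-dimensional normed space $F$ is infinite, then $F$ has a pair of dual circles.*

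*Proof.* Since $G$ is compact and infinite, it contains a sequence $U_k\to I$ with $U_k\ne I$. Write $U_k=I+\varepsilon_kA_k$ with $\varepsilon_k>0$ and $\|A_k\|=1$. Pass to a subsequence so that $A_k\to A\neq0$. For $t>0$, Euler's limit formula gives
$$(I+\varepsilon_kA_k)^{\lfloor t/\varepsilon_k\rfloor}\to e^{tA}.$$
Hence $e^{tA}\in G$ for all $t>0$ and, by taking inverses, for all real $t$.

Since $e^{tA}$ is bounded on $\mathbb R$, the Jordan form shows that $A$ is diagonalisable over $\mathbb C$ with purely imaginary eigenvalues $i\beta$. Rescale $A$ so that the largest $|\beta|$ is $1$, and put $W=-e^{\pi A}\in G$. For $|\beta|\le1$, each of the numbers $-e^{i\pi\beta}-1$ and $1-\beta^2$ vanishes exactly when $\beta=\pm1$. So the real operators $W-I$ and $A^2+I$ have the same nonzero kernel and the same range.

Take a unit vector $x$ in this kernel, and $\eta\in F'$ with $\|\eta\|=\eta(x)=1$. Let $\varphi$ be a cluster point of the averages $\frac1n\sum_{k=0}^{n-1}\eta W^k$. Then $\|\varphi\|=\varphi(x)=1$ and $\varphi\circ(W-I)=0$. Consequently
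$$A^2x=-x\qquad\text{and}\qquad\varphi A^2=-\varphi .$$
The exponential series now gives
$$x_t:=e^{tA}x=(\cos t)\,x+(\sin t)\,Ax,\qquad \varphi_t:=\varphi e^{-tA}=(\cos t)\,\varphi-(\sin t)\,\varphi A .$$
These are dual circles, because each $e^{tA}$ is an isometry. ∎

**Lemma 3.** *The spaces in Theorem A have no pair of dual circles.*

*Proof.* Suppose that $(x_t,\varphi_t)$ is such a pair. For fixed $t$ and $j=0,1,2$, put
$$u_j=x_{t+2\pi j/3},\qquad g_j=\varphi_{t+2\pi j/3}.$$
Then
$$u_0+u_1+u_2=0,\qquad g_0+g_1+g_2=0. \tag{1}$$

*AM-spaces, including $L^\infty$.* Since $\|ax+by\|=\sqrt{a^2+b^2}$ for real $a,b$, we have $\|u_i-u_j\|=\sqrt3$ for $i\ne j$. Let $M=u_0\vee u_1\vee u_2$ and $m=u_0\wedge u_1\wedge u_2$. By the AM-property,
$$M-m=\bigvee_{i<j}|u_i-u_j|$$
has norm $\sqrt3$. The midpoint $z=(M+m)/2$ satisfies $|u_j-z|\le(M-m)/2$, so $\|u_j-z\|\le\sqrt3/2$. Now (1) gives the contradiction
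$$3=\sum_jg_j(u_j)=\sum_jg_j(u_j-z)\le\frac{3\sqrt3}{2}.$$

*$L^p$ with $1\le p<\infty$, $p\ne2$.* Fix representatives of $x$ and $y$. The set $\Omega_0=\{|x|+|y|>0\}$ is $\sigma$-finite and has positive measure. Restrict everything to $L^p(\Omega_0)$, so that the functionals are represented by functions in $L^{p'}(\Omega_0)$. Equality in Hölder's inequality gives
$$g_j=|u_j|^{p-1}\operatorname{sgn}u_j\qquad\text{a.e. on }\{u_j\ne0\}. \tag{2}$$
This includes the case $p=1$.

Three nonzero real numbers with sum zero are, up to order and a common nonzero factor, $\lambda$, $1-\lambda$ and $-1$, where $0<\lambda<1$. So at almost every point where $u_0u_1u_2\ne0$, equations (1) and (2) give such a $\lambda$ with
$$\lambda^{p-1}+(1-\lambda)^{p-1}=1 .$$
This is impossible: the left side is greater than $1$ if $p<2$, and less than $1$ if $p>2$. Hence $u_0u_1u_2=0$ almost everywhere.

Apply this with $t=0$ and with $t=\pi/2$. For almost every $\omega\in\Omega_0$, the function
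$$\theta\mapsto x(\omega)\cos\theta+y(\omega)\sin\theta$$
has one zero in $\frac{2\pi}3\mathbb Z$ and another in $\frac\pi2+\frac{2\pi}3\mathbb Z$. These zeros differ by an odd multiple of $\pi/6$. But $(x(\omega),y(\omega))\ne(0,0)$, so any two zeros differ by a multiple of $\pi$. This is a contradiction. ∎

## 3. Proof of Theorem A

If $T_s$ converges to a finite-rank projection $P$, then $\|T_s-P\|<1$ for large $s$, so $T_s$ is quasi-compact.

Conversely, suppose that some $T_{s_0}$ is quasi-compact. The norm closure $\mathcal T$ of $\{T_s:s\ge0\}$ is a commutative semigroup of contractions. By Lemma 1 it contains a finite-rank projection. Choose such a projection $P\in\mathcal T$ of least rank. Its range $F=PE$ is invariant under every $T_s$.

**Each $T_s$ is isometric on $F$.** Lemma 1, applied to the finite-rank contraction $T_sP$, gives a projection $\lim_kT_s^{n_k}P\in\mathcal T$ with range in $F$. By minimality its range is all of $F$. Hence, for $x\in F$,
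$$\|x\|=\lim_k\|T_s^{n_k}x\|\le\|T_sx\|\le\|x\|.$$

**Each $T_s$ is the identity on $F$.** A pair of dual circles $(x_t,\varphi_t)$ in $F$ would give the pair $(x_t,\varphi_t\circ P)$ in $E$, contrary to Lemma 3. By Lemma 2, the group of linear isometries of $F$ therefore has finite order $N$. Lagrange's theorem gives
$$T_s|_F=(T_{s/N}|_F)^N=I_F. \tag{3}$$

**Convergence.** By (3), $T_sP=P$ for all $s$. Thus
$$\|T_{r+s}-P\|=\|T_s(T_r-P)\|\le\|T_r-P\|\qquad(r,s\ge0).$$
Since $P\in\mathcal T$, the right side can be made arbitrarily small by the choice of $r$. Hence $T_s\to P$. ∎

## 4. The general form of the theorem

Dobrick and Glück deduce Theorem A from a statement about more general spaces and time sets [2, Corollary 4.6]. The proof above also gives that statement, which is (a)⇒(c) below.

Let $(S,+)$ be a commutative monoid, directed by declaring $r\le r+s$ for all $r,s\in S$. It is *essentially divisible* if for all $s\in S$ and $n\ge1$ there are $t_1,t_2\in S$ with $nt_1=s+nt_2$. Following [4, Definition 3.1], $E$ is *projectively non-Hilbert* if no contractive projection on $E$ has range isometric to the Euclidean plane.

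**Theorem B.** *For a real Banach space $E$, the following are equivalent.*

- (a) *$E$ is projectively non-Hilbert.*
- (b) *$E$ has no pair of dual circles.*
- (c) *For every essentially divisible commutative monoid $S$, every contraction semigroup $(T_s)_{s\in S}$ on $E$ that contains a quasi-compact operator converges to a finite-rank projection.*

*Proof.* (a)⇒(b). Suppose that $(x_t,\varphi_t)$ is a pair of dual circles. Then $x$ and $y$ are an orthonormal basis of a Euclidean plane. The function $t\mapsto\varphi(x_t)$ attains its maximum $1$ at $t=0$, so $\varphi(x)=1$ and $\varphi(y)=0$. Likewise $\psi(y)=1$ and $\psi(x)=0$. Thus $Qf=\varphi(f)x+\psi(f)y$ is a projection onto this plane, and
$$\|Qf\|=\sqrt{\varphi(f)^2+\psi(f)^2}=\max_t\varphi_t(f)\le\|f\|.$$
This contradicts (a).

(b)⇒(c). Repeat Section 3 with (b) in place of Lemma 3. Only (3) changes. Choose $t_1,t_2$ with $Nt_1=s+Nt_2$. Then
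$$I_F=(T_{t_1}|_F)^N=T_s|_F\,(T_{t_2}|_F)^N=T_s|_F .$$

(c)⇒(a). Suppose that $Q$ is a contractive projection onto a Euclidean plane, and let $R_s$ be the rotation of that plane through the angle $s$. Put $T_0=I$ and $T_s=R_sQ$ for $s>0$. This is a contraction semigroup over $[0,\infty)$ that contains operators of rank two and does not converge. ∎
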